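\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=red,citecolor=blue}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ol}{\overline}
\newcommand{\Hyp}[1]{\textup{(H$_{#1}$)}}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[A short proof of the special MMP]{A short proof of the special MMP for\\ log canonical generalised pairs}
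\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Lazi\'c and Tsakanikas: if smooth varieties of dimension $n-1$ have minimal models, then a $\Q$-factorial NQC log canonical generalised pair of dimension $n$ has a terminating MMP with scaling, provided that it admits an NQC weak Zariski decomposition or is not pseudoeffective. Termination is deduced from a single inequality between b-divisors, and the required models are constructed from a weak Zariski decomposition with minimal support.
\end{abstract}

\maketitle

\begingroup
\hypersetup{linkcolor=black}
\setcounter{tocdepth}{1}
\tableofcontents
\endgroup

\section{Introduction}

The subject of this paper is the Minimal Model Program (MMP) with scaling for the generalised pairs of Birkar and Zhang \cite{BZ16}. Such a pair $(X,B+M)$ carries, besides a boundary $B$, a divisor $M$ which comes from a nef divisor on a higher model of $X$; the definitions are recalled in Section \ref{sec:prelim}. We give a short proof of the following theorem of Lazi\'c and Tsakanikas \cite[Theorem 1.1]{LT22b}.

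\begin{thm}\label{thm:main}
Suppose that smooth varieties of dimension $n-1$ have minimal models.

Consider an $n$-dimensional $\Q$-factorial NQC log canonical generalised pair $(X/Z,B+M)$ such that, over $Z$, the divisor $K_X+B+M$
\begin{enumerate}[\normalfont (a)]
\item admits an NQC weak Zariski decomposition, or
\item is not pseudoeffective.
\end{enumerate}
Let $N$ be an effective $\R$-divisor on $X$, and let $P$ be the pushforward to $X$ of a divisor on a birational model which is NQC over $Z$. If $\big(X,(B+N)+(M+P)\big)$ is log canonical and $K_X+B+N+M+P$ is nef over $Z$, then some $(K_X+B+M)$-MMP over $Z$ with scaling of $P+N$ terminates.

Consequently, $(X,B+M)$ has a minimal model or a Mori fibre space over $Z$.
\end{thm}

As in \cite{LT22b}, the hypothesis in dimension $n-1$ is relative: it concerns smooth varieties which are projective over a normal quasi-projective base and have pseudoeffective canonical class over that base.

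\medskip

The original proof has three layers. It imports the existence of minimal models in the sense of Birkar-Shokurov from \cite{HanLi22,LT22a}. It then passes from such models to termination by a nine-step argument \cite[Theorem 4.1]{LT22b} modelled on \cite{Bir12a,HanLi22}. That argument lifts the MMP to dlt blowups, and uses relative Nakayama-Zariski decompositions and several auxiliary MMPs. Finally, it constructs a suitable MMP as Hashizume and Hu did in \cite{HH20}. Tsakanikas and Xie \cite{TX24} followed the same route for varieties which are not $\Q$-factorial.

Recent preprints establish unconditional results by much deeper methods: minimal models of projective generalised pairs with rational coefficients \cite{OAI26}, and termination with K\"ahler or ample scaling for usual pairs \cite{HW26,HuHuang26}. According to \cite[Corollary 1.2]{HuHuang26}, the hypothesis on smooth varieties in Theorem \ref{thm:main} always holds. We use none of these results.

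We also use no result of \cite{LT22a,LT22b,TX24,HH20}, nor the main theorems or the special termination theorem of \cite{HanLi22}. Our inputs are the foundations of the MMP, adjunction, the ACC theorems and the canonical bundle formula. They are stated in \S\ref{subsec:mmp} and \S\ref{subsec:tools}, and the original proof depends on all of them too.

\medskip

The simplification comes from two arguments, which are new as far as we know. Write $D=K_X+B+M$.

The first is Proposition \ref{prop:key}, which replaces the whole second layer and runs no auxiliary MMP. Suppose that $D$ has a minimal model in a weak sense, and let $\bQ$ be the resulting nef b-divisor. Along an MMP with scaling whose nef thresholds tend to zero, the Negativity lemma shows that the log canonical thresholds of $\bQ$ become arbitrarily large. By the ACC they become infinite, and then the MMP has stopped. Adding a large multiple of $\bQ$ to a pair is a device of Birkar and Hu \cite{BH14}, see also \cite{Hu25}. Following log canonical thresholds along an MMP goes back to \cite{Bir07}, see also \cite{HM20,LX25}. Our contribution is the estimate \eqref{eq:key}.

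The second is the proof of Theorem \ref{thm:wzd}, which constructs such a weak minimal model from a weak Zariski decomposition. Birkar \cite{Bir12b}, followed by \cite{HanLi22,LT22a}, takes a minimal counterexample, raises the boundary gradually, lowers it again by a further MMP, and forms convex combinations of decompositions. We keep the convex combinations, but minimise the support of the effective part. It is then enough to raise the boundary once, and it never has to be lowered. The two MMPs run in that proof are those of \cite[Section 6]{BH14} and \cite{HanLi22}.

The remaining steps are streamlined versions of known arguments, and we prove them in full. Lemma \ref{lem:construction} is the construction of \cite[Proposition 6.2 and Theorem 1.7]{HH20}, also used in \cite[Section 5]{LT22b}. Proposition \ref{prop:special} is Shokurov's special termination, cf.\ \cite{Fuj07,HanLi22}. Theorem \ref{thm:threshold} is the pseudoeffective threshold argument of \cite{DHP13,HM20,HanLiu20,LT22a}, cf.\ \cite[Theorem 3.1]{LT22b}.

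\section{Preliminaries}\label{sec:prelim}

The ground field is $\C$. Varieties are normal and quasi-projective, divisors have real coefficients, and $X/Z$ means that $X$ is projective over $Z$. Unless another base is named, positivity, numerical equivalence, extremal rays and MMPs are understood over $Z$. A divisor is pseudoeffective if it is so on a very general fibre of the Stein factorisation of $X\to Z$.

A divisor is \emph{NQC} if it is a non-negative linear combination of nef Cartier divisors. This is a numerical condition, since a numerically trivial $\R$-Cartier divisor is a linear combination of numerically trivial Cartier divisors.

\subsection{b-divisors and weak Zariski decompositions}

A \emph{model} of $X/Z$ is a variety $Y/Z$ with a birational map to $X$ over $Z$. By a \emph{b-divisor} we mean an $\R$-Cartier divisor $D$ on some model, identified with all its pullbacks to higher models; we denote it by $\ol D$. The \emph{trace} $\bQ_Y$ of a b-divisor $\bQ$ on a model $Y$ is its pushforward from a sufficiently high model, and $\bQ$ \emph{descends} to $Y$ if it is defined by an $\R$-Cartier divisor on $Y$. Inequalities between b-divisors, nefness and the NQC property are tested on a model to which the b-divisors descend. Taking traces preserves inequalities. If $Y\dashrightarrow Y'$ is a birational contraction, then $\bQ_{Y'}$ is the pushforward of $\bQ_Y$.

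For a nef b-divisor $\bQ$ and an $\R$-Cartier divisor $D$ on $Y$, the Negativity lemma \cite[Lemma 3.39]{KM98} says that
\begin{equation}\label{eq:neg}
\bQ_Y\leq D\quad\Longrightarrow\quad\bQ\leq\ol D.
\end{equation}

\begin{dfn}\label{dfn:wzd}
Let $D$ be an $\R$-Cartier divisor on $X/Z$.
\begin{enumerate}[(a)]
\item An \emph{NQC weak Zariski decomposition} of $D$ is a numerical equivalence between the pullback of $D$ to a higher model and the sum of an NQC divisor and an effective divisor. By \eqref{eq:neg}, one exists if and only if $\bQ_X\leq D$ for some NQC b-divisor $\bQ$. From now on we simply say \emph{weak Zariski decomposition}.
\item A model $Y$ is a \emph{nef model} of $D$, with \emph{positive part} $\bQ$, if $\bQ$ is an NQC b-divisor which descends to $Y$ and satisfies $\bQ\leq\ol D$ and $\bQ_Y=\ol D_Y$.
\end{enumerate}
\end{dfn}

\subsection{Generalised pairs}

All generalised pairs below are NQC. Thus, a \emph{g-pair} $(X/Z,B+M)$ consists of a variety $X/Z$, a divisor $B\geq0$ and an NQC b-divisor $\bM$ with trace $M$ on $X$, such that the \emph{adjoint divisor} $D=K_X+B+M$ is $\R$-Cartier. We call $\bM$ the \emph{nef part}. Its \emph{coefficients} are those of a fixed expression of $\bM$ as a non-negative combination of nef Cartier divisors on some model.

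Canonical divisors are chosen compatibly on all models. The \emph{discrepancy} of a prime divisor $E$ on a model $W$ is
\[a(E,X,B+M)=\mult_E\big(K_W+\bM_W-\ol D_W\big).\]
The g-pair is \emph{log canonical} if all discrepancies are at least $-1$, and \emph{klt} if they all exceed $-1$. The centres on $X$ of the divisors of discrepancy $-1$ are the \emph{log canonical centres}. A log canonical g-pair is \emph{dlt} if, near the generic point of each such centre, $(X,B)$ is log smooth and the centre is a stratum of $\lfloor B\rfloor$. If $(X,B+M)$ is log canonical, then so is every g-pair on a model of $X$ with the same nef part whose adjoint divisor $D'$ satisfies $\ol{D'}\leq\ol D$.

Let $(X,B+M)$ be log canonical and let $f\colon W\to X$ be a log resolution of $(X,B)$ to which $\bM$ descends. Let $B_W$ be the sum of $f_*^{-1}B$ and the reduced exceptional divisor. We call $(W,B_W+\bM_W)$ a \emph{log smooth model}. It is dlt, and its adjoint divisor $D_W$ satisfies $D_W\geq f^*D$ and $f_*D_W=D$.

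We say that a g-pair $\big(X,(B+N)+(M+P)\big)$ is \emph{larger} than $(X,B+M)$ if $N\geq0$ and the difference $\bP$ of the nef parts is NQC; the two g-pairs may be equal. The divisor $C=N+P$ is then $\R$-Cartier, and $\ol C\geq\bP$ by \eqref{eq:neg}. Adding $tN+tP$ to $(X,B+M)$ lowers the discrepancy of $E$ by $t\mult_E(\ol C-\bP)$. Hence the smaller g-pair is log canonical if the larger one is. The \emph{log canonical threshold} of $N+P$ is the supremum of those $t$ for which $\big(X,(B+tN)+(M+tP)\big)$ is log canonical. It can be infinite only if $\ol C=\bP$.

\begin{rem}\label{rem:wzd}
By Definition \ref{dfn:wzd}(a), the existence of a weak Zariski decomposition passes from $D$ to its pullbacks by surjective morphisms, to its $\R$-Cartier pushforwards by birational contractions, and to every $D'$ with $\ol{D'}\geq\ol D$. It also passes from the adjoint divisor of a g-pair to that of any larger g-pair.
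\end{rem}

\subsection{The MMP for generalised pairs}\label{subsec:mmp}

We need the following foundational results.

\begin{thm}\label{thm:mmp}
Let $(X/Z,B+M)$ be a $\Q$-factorial log canonical g-pair of dimension $n$ with adjoint divisor $D$.
\begin{enumerate}[\normalfont (i)]
\item There are at most countably many $D$-negative extremal rays, and at least one if $D$ is not nef. Each is spanned by a curve $\Gamma$ with $D\cdot\Gamma\geq-2n$ and can be contracted. A line bundle of degree zero on the ray is the pullback of a line bundle under the contraction.
\item Flips exist. Flips and divisorial contractions preserve $\Q$-factoriality and the properties of being log canonical, dlt or klt. An MMP contains only finitely many divisorial contractions.
\item If $D$ is nef, then it is NQC.
\item If the g-pair is klt and $D$ is not pseudoeffective, then some $D$-MMP ends with a Mori fibre space.
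\end{enumerate}
\end{thm}

For (i) and (ii) see \cite[Theorems 1.2 and 1.3]{HaconLiu23} and \cite[\S3.1]{HanLi22}. Part (iii) is Shokurov's polytope argument, see \cite[Proposition 2.6]{HanLiu20} and \cite[\S3.3]{HanLi22}. Part (iv) is the consequence \cite[Lemma 4.4(1)]{BZ16} of \cite{BCHM10}.

Suppose that $\big(X,(B+N)+(M+P)\big)$ is a larger log canonical g-pair and that $D+C$ is nef, where $C=N+P$. These assumptions are part of the phrase \emph{$D$-MMP with scaling of $C$}. In such an MMP $X=X_1\dashrightarrow X_2\dashrightarrow\cdots$ we denote pushforwards to $X_i$ by the index $i$, and we consider the \emph{nef thresholds}
\[\lambda_i=\min\{t\geq0\mid D_i+tC_i\text{ is nef}\}.\]
The $i$-th step is given by a $D_i$-negative extremal ray on which $D_i+\lambda_iC_i$ vanishes. The MMP terminates when $\lambda_i=0$ or when this ray defines a Mori fibre space. The sequence $\lambda_i$ is non-increasing, and the Negativity lemma gives
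\begin{equation}\label{eq:scaling}
\ol{D_i+tC_i}\leq\ol{D+tC}\quad\text{for }0\leq t\leq\lambda_i.
\end{equation}
In particular, $\big(X_i,(B_i+tN_i)+(M_i+tP_i)\big)$ is log canonical for these $t$. Thus, the steps from $X_k$ onwards form an MMP with scaling of $\lambda_kC_k$.

The next lemma is a standard use of the bound on the length of extremal rays.

\begin{lem}\label{lem:trivial}
In the setting of Theorem \ref{thm:mmp}, let $L$ be an NQC divisor on $X$. View $D+sL$ as the adjoint divisor of the g-pair with boundary $B$ and nef part $\bM+s\ol L$. If $s\gg0$, then in every $(D+sL)$-MMP the pushforwards of $L$ are nef and vanish on all the contracted rays.
\end{lem}

\begin{proof}
Write $L=\sum a_jL^{(j)}$ with $a_j>0$ and $L^{(j)}$ nef Cartier, and take $s$ with $sa_j>2n$ for all $j$. A $(D+sL)$-negative extremal ray is $D$-negative, so it is spanned by a curve $\Gamma$ with $D\cdot\Gamma\geq-2n$. This forces $L^{(j)}\cdot\Gamma=0$ for all $j$. Hence the step belongs to a $D$-MMP, and the pushforwards of the $L^{(j)}$ are nef and Cartier by Theorem \ref{thm:mmp}(i). The same $s$ therefore works at the next step.
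\end{proof}

\subsection{The ACC, adjunction and the canonical bundle formula}\label{subsec:tools}

\begin{thm}[{\cite[Theorems 1.5 and 1.6]{BZ16}}]\label{thm:acc}
Fix $n$ and a set $\Lambda\subseteq\R_{\geq0}$ which satisfies the DCC. Consider log canonical g-pairs $(X/Z,B+M)$ of dimension at most $n$ such that $B$ and $\bM$ have coefficients in $\Lambda$.
\begin{enumerate}[\normalfont (i)]
\item The finite log canonical thresholds with respect to these g-pairs of $\R$-Cartier divisors $N+P$, where $N$ and the NQC b-divisor $\bP$ have coefficients in $\Lambda$, satisfy the ACC. In particular, they are bounded above.
\item If $Z$ is a point and $K_X+B+M\equiv0$, then the coefficients of $B$ and of the numerically non-trivial summands of $\bM$ lie in a finite set depending only on $n$ and $\Lambda$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Proposition 4.9]{BZ16}, \cite[\S2.1]{HanLi22}}]\label{thm:adjunction}
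The log canonical centres of a $\Q$-factorial dlt g-pair $(X/Z,B+M)$ are the strata of $\lfloor B\rfloor$, and they are normal. On such a centre $S$, repeated divisorial adjunction gives a dlt g-pair $(S/Z,B_S+M_S)$ with adjoint divisor $(K_X+B+M)|_S$, whose nef part is the restriction of $\bM$. Its log canonical centres are log canonical centres of $(X,B+M)$. The coefficients of $B_S$ lie in a DCC set which depends only on $\dim X$ and on the coefficients of $B$ and $\bM$.
\end{thm}

Divisorial adjunction is defined by restriction on a log resolution. Hence the same procedure applies to every log canonical g-pair larger than $(X,B+M)$. It yields log canonical g-pairs on $S$ and preserves the relation of being larger.

\begin{thm}[{\cite{Fil20}, \cite[Theorem 1.2]{HanLiu21}}]\label{thm:cbf}
Let $(X/Z,B+M)$ be a log canonical g-pair and let $g\colon X\to T$ be a surjective morphism with connected fibres to a variety $T/Z$. If $K_X+B+M\sim_{\R,T}0$, then $K_X+B+M\sim_\R g^*(K_T+B_T+M_T)$ for some log canonical g-pair $(T/Z,B_T+M_T)$.
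\end{thm}

\section{Termination with scaling}\label{sec:termination}

The following criterion is the heart of the paper. We will apply it both to an MMP and to its restriction to a log canonical centre, so we do not assume $\Q$-factoriality.

\begin{prop}\label{prop:key}
Let $\big(X/Z,(B+N)+(M+P)\big)$ be a log canonical g-pair larger than $(X,B+M)$, and set $D=K_X+B+M$ and $C=N+P$. Let $X\dashrightarrow X_i$ be birational contractions over $Z$ such that the pushforwards $D_i$ and $C_i$ are $\R$-Cartier. Let $\lambda_i\in[0,1]$ tend to $0$, and suppose that the b-divisors $\bL_i=\ol{D_i+\lambda_iC_i}$ are nef and satisfy $\bL_i\leq\ol{D+\lambda_iC}$.

If $D$ has a nef model with positive part $\bQ$, then $\ol{D_i}=\bQ$ for all $i\gg0$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the finite set of the coefficients of $B$, $\bM$ and $\bQ$. Fix $s>0$ greater than all the finite thresholds in Theorem \ref{thm:acc}(i) for $\Lambda$ and $\dim X$, and set $t_i=(1+s)\lambda_i$. We may assume that $t_i\leq1$ for all $i$.

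Take a log smooth model $(W,B_W+\bM_W)$ of $(X,B+M)$ which is also a log resolution of $(X,B+N)$, and to which $\bP$ and $\bQ$ descend. Let $D_W$ be its adjoint divisor, let $N_W$ be the strict transform of $N$, and set
\[C_W=N_W+\bP_W,\qquad E=D_W-\bQ_W\geq0.\]

\emph{Step 1.} We claim that
\begin{equation}\label{eq:key}
(1+s)\bL_i\leq\ol{D_W+t_iC_W}+s\bQ\quad\text{for }i\gg0.
\end{equation}
By \eqref{eq:neg} it suffices to compare the traces on $W$, that is, to show that
\begin{equation}\label{eq:goal}
(\bL_i)_W\leq\bQ_W+\tfrac{1}{1+s}E+\lambda_iC_W.
\end{equation}
By log canonicity we have $\bL_i\leq\ol{D+\lambda_iC}\leq\ol{D_W+\lambda_iC_W}$, so that
\[(\bL_i)_W\leq\bQ_W+E+\lambda_iC_W.\]
This gives \eqref{eq:goal} along every prime divisor outside $\Supp E$.

Now let $Y$ be the nef model, and choose a Cartier divisor $H\geq\ol C_Y$ on $Y$. Then $(\bL_i)_Y\leq\ol D_Y+\lambda_i\ol C_Y\leq\bQ_Y+\lambda_iH$. Hence $\bL_i\leq\bQ+\lambda_i\ol H$ by \eqref{eq:neg}, and
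\[(\bL_i)_W\leq\bQ_W+\lambda_i\ol H_W.\]
As $\lambda_i\to0$, for $i\gg0$ this gives \eqref{eq:goal} along each of the finitely many components of $E$. The claim follows.

\medskip

\emph{Step 2.} Taking the trace of \eqref{eq:key} on $X_i$ and cancelling $D_i+t_iC_i$, we get $D_i\leq\bQ_{X_i}$. The opposite inequality holds because $\bQ\leq\ol D$. Hence $D_i=\bQ_{X_i}$, and the left side of \eqref{eq:key} is defined by the adjoint divisor of the g-pair
\[\big(X_i,(B_i+t_iN_i)+(M_i+t_iP_i+s\bQ_{X_i})\big).\]
The right side is defined by the adjoint divisor of the g-pair on $W$ with boundary $B_W+t_iN_W$ and with the same nef part $\bM+t_i\bP+s\bQ$. The latter g-pair is log canonical, since it is log smooth and its nef part descends to $W$. Therefore, so is the former.

It follows that the log canonical threshold of $\bQ_{X_i}$ with respect to $(X_i,B_i+M_i)$ is at least $s$. By the choice of $s$ it is infinite, and so $\bQ=\ol{\bQ_{X_i}}=\ol{D_i}$.
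\end{proof}

We give a name to the infinite MMPs to which this criterion applies.

\begin{dfn}
Let $(X/Z,B+M)$ be a $\Q$-factorial log canonical g-pair. An infinite $(K_X+B+M)$-MMP $X=X_1\dashrightarrow X_2\dashrightarrow\cdots$ is \emph{critical} if for some $k$ there is a log canonical g-pair $(X_k,B'+M')$, larger than $(X_k,B_k+M_k)$, with the following property: the steps from $X_k$ onwards are flips, and they form a $(K_{X_k}+B'+M')$-MMP with scaling of some divisor whose nef thresholds tend to $0$. We call $K_{X_k}+B'+M'$ a \emph{limit divisor} of the MMP.
\end{dfn}

\begin{cor}\label{cor:limit}
A limit divisor of a critical MMP is pseudoeffective and has no nef model.
\end{cor}

\begin{proof}
It is a limit of pseudoeffective divisors by \eqref{eq:scaling}. If it had a nef model, then by \eqref{eq:scaling} and Proposition \ref{prop:key} its pushforward to some $X_i$ would be nef, and the MMP would be finite.
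\end{proof}

The next construction is due to Hashizume and Hu \cite{HH20}.

\begin{lem}\label{lem:construction}
Let $\big(X/Z,(B+N)+(M+P)\big)$ be a $\Q$-factorial log canonical g-pair larger than $(X,B+M)$. Set $D=K_X+B+M$ and $C=N+P$, and suppose that $D+C$ is nef. Then there is a $D$-MMP with scaling of $C$ which either terminates or is critical.
\end{lem}

\begin{proof}
Note first that an infinite MMP with scaling is critical if its nef thresholds $\lambda_i$ never attain their limit $\lambda$. Indeed, for $k\gg0$ the steps from $X_k$ onwards are flips of a $(D_k+\lambda C_k)$-MMP with scaling of $(\lambda_k-\lambda)C_k$, with nef thresholds $(\lambda_i-\lambda)/(\lambda_k-\lambda)$.

We may assume that $\lambda_1>0$. The divisor $L=D+\lambda_1C$ is NQC by Theorem \ref{thm:mmp}(iii). Set $D'=D+sL$ with $s$ as in Lemma \ref{lem:trivial}. Then every $D'$-MMP is a $D$-MMP with scaling of $C$, all of whose steps have nef threshold $\lambda_1$.

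There are only countably many finite sequences of steps of a $D'$-MMP starting from $X$. Consider one which ends with two flips $X_i\dashrightarrow X_{i+1}\dashrightarrow X_{i+2}$. On $X_{i+1}$ choose a flipped curve of the first, a flipping curve of the second, and a positive combination $\gamma$ of the two with $D'_{i+1}\cdot\gamma=0$. The linear form $A\mapsto A_{i+1}\cdot\gamma$ on $N^1(X/Z)_\R$ is non-zero, since it is positive on the strict transform of an ample divisor on $X_{i+1}$. Choose an ample divisor $A$ outside the kernels of these countably many forms such that $D'+A$ is nef.

Run a $D'$-MMP with scaling of $A$, viewing $\ol A$ as a nef part, and let $\mu_i$ be its nef thresholds. (The required rays exist by Lemma \ref{lem:trivial}, applied to the NQC divisors $D'_i+\mu_iA_i$.) If two consecutive flips had $\mu_i=\mu_{i+1}$, then $D'_{i+1}+\mu_iA_{i+1}$ would vanish on both curves, giving $A_{i+1}\cdot\gamma=0$. So if this MMP is infinite, the $\mu_i$ eventually decrease strictly. It is then critical as a $D'$-MMP, hence also as a $D$-MMP, and we are done. We are also done if it ends with a Mori fibre space.

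Otherwise it ends with a model on which the pushforward of $D+\frac{s}{1+s}\lambda_1C$ is nef, so the nef threshold of $C$ has dropped. We repeat the construction on this model, and so on. If the repetition never stops, we obtain an infinite $D$-MMP with scaling of $C$ whose nef thresholds do not attain their limit, and this MMP is critical.
\end{proof}

\section{Weak Zariski decompositions and nef models}\label{sec:wzd}

In view of Corollary \ref{cor:limit} and Lemma \ref{lem:construction}, it remains to construct nef models. We use the following inductive hypothesis, in which the base is arbitrary.

\medskip

\noindent\Hyp{d}\quad\emph{If the adjoint divisor of a log canonical g-pair of dimension at most $d$ is pseudoeffective, then it has a nef model.}

\medskip

We begin with special termination.

\begin{prop}\label{prop:special}
Assume \Hyp{n-1}. Let $(X/Z,B+M)$ be a $\Q$-factorial dlt g-pair of dimension $n$ with adjoint divisor $D$. Then in any critical $D$-MMP the flipping locus on $X_i$ is disjoint from $\lfloor B_i\rfloor$ for $i\gg0$.
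\end{prop}

\begin{proof}
We discard finitely many initial steps whenever convenient. Thus, we may assume that all steps are flips $X_i\to Z_i\leftarrow X_{i+1}$, and that they form an MMP for a limit divisor $D'$ on $X=X_1$, with scaling of a divisor $C$ and with nef thresholds $\lambda_i\to0$.

\medskip

\emph{Step 1.} Let $\Sigma_i\subseteq Z_i$ be the image of the flipping locus. By \cite[Lemma 3.39]{KM98}, on the normalised graph of the flip
\begin{equation}\label{eq:support}
\ol{D_i}-\ol{D_{i+1}}\text{ is effective with support the whole preimage of }\Sigma_i,
\end{equation}
and the same holds for $D'$. Hence the log canonical centres of $(X_{i+1},B_{i+1}+M_{i+1})$ are the strict transforms of those centres of $(X_i,B_i+M_i)$ which do not lie in the flipping locus. Since there are finitely many centres, we may assume that none of them ever lies in a flipping locus.

Let $S$ be a log canonical centre of $(X,B+M)$, with strict transforms $S_i\subseteq X_i$. We show by induction on $\dim S$ that $S_i$ is disjoint from the flipping locus for $i\gg0$. This is clear if $S$ is a point. So let $\dim S>0$, and assume that all flipping loci are disjoint from all centres of smaller dimension.

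\medskip

\emph{Step 2.} In this step we show that for $i\gg0$ no prime divisor on $S_{i+1}$ maps into $\Sigma_i$.

Let $a_i(\cdot)$ denote discrepancies with respect to the g-pair $(S_i,B_{S_i}+M_{S_i})$ given by Theorem \ref{thm:adjunction}. Restrictions are defined up to $\R$-linear equivalence, and we choose them compatibly on all $X_i$, so that these g-pairs have the same nef part. Restricting \eqref{eq:support}, we obtain $a_i(E)\leq a_{i+1}(E)$ for every divisorial valuation $E$ over $S$, with strict inequality if the centre of $E$ maps into $\Sigma_i$.

Suppose that $E$ is a prime divisor on $S_{i+1}$ which maps into $\Sigma_i$. Then
\[a_1(E)\leq a_i(E)<a_{i+1}(E)=-\mult_EB_{S_{i+1}}\leq0.\]
The flips are isomorphisms near the smaller log canonical centres, so the centre of $E$ on $S$ meets the klt locus of $(S,B_S+M_S)$. Only finitely many valuations with $a_1(E)<0$ have this property, by \cite[Proposition 2.36]{KM98} applied on a log resolution. For each of them, the coefficients $\mult_EB_{S_{i+1}}$ at the indices $i$ in question decrease strictly and lie in a DCC set. Hence there are only finitely many such indices.

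\medskip

\emph{Step 3.} By Step 2 we may assume that each $X_i\dashrightarrow X$ is an isomorphism at the generic point of every prime divisor on $S_i$. Then $S\dashrightarrow S_i$ is a birational contraction which takes $D'|_S$ and $C|_S$ to $D'_i|_{S_i}$ and $C_i|_{S_i}$. Restricting \eqref{eq:scaling} gives
\[\ol{(D'_i+\lambda_iC_i)|_{S_i}}\leq\ol{(D'+\lambda_iC)|_S},\]
and the left side is nef. In particular, $D'|_S$ is pseudoeffective. By adjunction, $D'|_S$ is the adjoint divisor of a log canonical g-pair, and $(D'+C)|_S$ is that of a larger log canonical g-pair. So $D'|_S$ has a nef model by \Hyp{n-1}, and Proposition \ref{prop:key} shows that $\ol{D'_i|_{S_i}}$ is independent of $i\gg0$. By \eqref{eq:support} for $D'$, the image of $S_i$ in $Z_i$ is then disjoint from $\Sigma_i$, as required.
\end{proof}

\begin{thm}\label{thm:wzd}
Assume \Hyp{n-1}. Let $(X/Z,B+M)$ be a log canonical g-pair of dimension $n$. If its adjoint divisor $D$ has a weak Zariski decomposition, then $D$ has a nef model.
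\end{thm}

\begin{proof}
Among all NQC b-divisors $\bQ$ such that $G=D-\bQ_X$ is effective, choose one for which $G$ has the fewest components. Let $f\colon W\to X$ be a log resolution of $(X,B+G)$ to which $\bM$ and $\bQ$ descend. Let $\Theta$ be the reduced divisor formed by the $f$-exceptional prime divisors and the components of $f_*^{-1}G$. Define $\Delta$ to have coefficient $1$ along $\Theta$ and to agree with $f_*^{-1}B$ elsewhere. The g-pair $(W,\Delta+\bM_W)$ is dlt, and its adjoint divisor $D'$ satisfies $D'\geq f^*D\geq\bQ_W$. Hence
\[D'=\bQ_W+F,\quad\text{where }F\geq0\text{ and }\Supp F\subseteq\Theta\subseteq\lfloor\Delta\rfloor.\]

\emph{Step 1.} In this step we make $D'$ nef by contracting only components of $\Theta$.

Take $s\gg0$ as in Lemma \ref{lem:trivial}, and run a $(D'+s\bQ_W)$-MMP with scaling of an ample divisor as in Lemma \ref{lem:construction}. It is also a $D'$-MMP. If it makes $D'+s\bQ_W$ nef, continue with a $D'$-MMP with scaling of the trace of $s\bQ$, again as in Lemma \ref{lem:construction}.

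On every ray contracted in these two MMPs, the pushforward of $D'$ is negative and that of $\bQ_W$ is non-negative, so that of $F$ is negative. The curves of the ray therefore lie in the pushforward of $\Theta$. Hence neither MMP ends with a Mori fibre space, and neither is critical by Proposition \ref{prop:special}. We obtain a birational contraction $W\dashrightarrow Y$, contracting only components of $\Theta$, such that the pushforward $D'_Y$ is nef. The b-divisor $\bH=\ol{D'_Y}$ is NQC by Theorem \ref{thm:mmp}(iii).

\medskip

\emph{Step 2.} We show that $Y$ is already a nef model of $D$.

Set $G'=D-\bH_X$. A prime divisor on $X$ outside $\Supp G$ is not contracted on $Y$, and $D$ and $D'$ have the same coefficient along it. Thus $\Supp G'\subseteq\Supp G$. Suppose that $G'$ is not effective, and let $a\in(0,1)$ be the largest number for which
\[(1-a)G+aG'=D-\big((1-a)\bQ+a\bH\big)_X\]
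is effective. This divisor has fewer components than $G$, which contradicts the choice of $\bQ$.

Hence $G'\geq0$, and \eqref{eq:neg} gives $\bH\leq\ol D\leq\ol{D'}$. The two outer terms have the same trace on $Y$. So $\bH_Y=\ol D_Y$, and $Y$ is a nef model of $D$ with positive part $\bH$.
\end{proof}

\begin{cor}\label{cor:wzd}
Assume \Hyp{n-1}. In the setting of Lemma \ref{lem:construction}, suppose that $\dim X=n$ and that $D$ has a weak Zariski decomposition. Then some $D$-MMP with scaling of $C$ terminates.
\end{cor}

\begin{proof}
Otherwise there is a critical $D$-MMP by Lemma \ref{lem:construction}. Its limit divisor has a weak Zariski decomposition by Remark \ref{rem:wzd}, hence a nef model by Theorem \ref{thm:wzd}. This contradicts Corollary \ref{cor:limit}.
\end{proof}

The last ingredient produces weak Zariski decompositions from lower dimensions.

\begin{thm}\label{thm:threshold}
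Assume \Hyp{n-1}. Let $(X/Z,B+M)$ be a log canonical g-pair of dimension $n$ whose adjoint divisor $D$ is pseudoeffective. If the canonical class of some resolution of $X$ is not pseudoeffective, then $D$ has a weak Zariski decomposition.
\end{thm}

\begin{proof}
By Remark \ref{rem:wzd} we may replace the g-pair by a log smooth model on which $K_X$ is not pseudoeffective. We may then multiply $B$ and $\bM$ by the least $\tau\in(0,1]$ for which $K_X+\tau(B+M)$ is pseudoeffective. After this, for $0<t<1$ the g-pair $(X,tB+tM)$ is klt and its adjoint divisor is not pseudoeffective.

\medskip

\emph{Step 1.} In this step we find a birational contraction $X\dashrightarrow Y$ and a $K_Y$-negative Mori fibre space $Y\to T$ such that the pushforward of $D$ satisfies $D_Y\equiv_T0$.

Choose numbers $t_j\in(0,1)$ tending to $1$. By Theorem \ref{thm:mmp}(iv), some $\big(K_X+t_j(B+M)\big)$-MMP ends with a Mori fibre space $Y_j\to T_j$. Let $B_j$ and $M_j$ be the pushforwards to $Y_j$. Since $K_{Y_j}+B_j+M_j$ is pseudoeffective, $B_j+M_j$ is ample over $T_j$, and
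\[K_{Y_j}+\tau_j(B_j+M_j)\equiv_{T_j}0\quad\text{for some }\tau_j\in(t_j,1].\]
The log canonical threshold of $B_j+M_j$ with respect to $(Y_j,0)$ is at least $t_j$. By Theorem \ref{thm:acc}(i) it is at least $1$ for $j\gg0$.

Suppose that $\tau_j<1$ for all $j$. Passing to a subsequence, we may assume that the $\tau_j$ increase strictly. The restrictions of $(Y_j,\tau_jB_j+\tau_jM_j)$ to general fibres over $T_j$ are then log canonical for $j\gg0$, with numerically trivial adjoint divisors and with coefficients in a DCC set. On such a fibre $B_j+M_j$ is ample, so either the boundary is non-zero or some summand of the nef part is numerically non-trivial. By Theorem \ref{thm:acc}(ii) the $\tau_j$ take only finitely many values, a contradiction. Hence $\tau_j=1$ for some $j$, and we take $Y=Y_j$ and $T=T_j$.

\medskip

\emph{Step 2.} Passing to a higher log smooth model, we may assume that $q\colon X\to Y$ is a morphism; we still have $q_*D=D_Y$. In this step we show that $D$ has a weak Zariski decomposition over $T$.

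The divisor $E=D-q^*D_Y$ is $q$-exceptional, and $E\equiv_TD$. On a very general fibre $F$ of $X\to T$ write $E|_F=E^+-E^-$, where $E^+$ and $E^-$ are effective without common components. The divisor $E|_F$ is pseudoeffective and $E^+$ is exceptional over $q(F)$. By the basic properties of Nakayama's negative part on the smooth projective variety $F$ \cite[\S III.1 and Lemma III.5.14]{Nak04}, we have
\[E^+=N_\sigma(E^+)\leq N_\sigma(E|_F)+E^-.\]
Thus $E^+\leq N_\sigma(E|_F)$. It follows that $-E^-=E|_F-E^+$ is pseudoeffective, and so $E^-=0$. Therefore, the components of $E$ with negative coefficients do not dominate $T$. Adding the pullback of a suitable Cartier divisor on $T$ makes $E$ effective, which proves the assertion.

\medskip

\emph{Step 3.} By Corollary \ref{cor:wzd} over $T$, with $C$ a sufficiently ample divisor, some $D$-MMP $X\dashrightarrow V$ over $T$ terminates. Since $D$ is pseudoeffective, its pushforward $D_V$ is nef, and hence NQC, over $T$. The pair $(V,0)$ is klt, as $V$ underlies a $\Q$-factorial dlt g-pair.

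For $s\gg0$ the map $X\dashrightarrow V$ is also a sequence of steps of a $(K_X+sD)$-MMP. The divisor $K_X+sD$ is not pseudoeffective over $T$, because $q_*(K_X+sD)\equiv_TK_Y$. Hence neither is $K_V+sD_V$. By Theorem \ref{thm:mmp}(iv), some $(K_V+sD_V)$-MMP over $T$ ends with a Mori fibre space $g\colon V'\to T'$. By Lemma \ref{lem:trivial} for $(V/T,0)$, the pushforwards of $D_V$ vanish on all the contracted rays, including the last. Together with Theorem \ref{thm:mmp}(i), this gives
\[\ol{D_{V'}}=\ol{D_V}\leq\ol D\quad\text{and}\quad D_{V'}\sim_{\R,T'}0.\]
In particular, $D_{V'}$ is the adjoint divisor of a log canonical g-pair over $Z$ with nef part $\bM$. By Theorem \ref{thm:cbf} we have $D_{V'}\sim_\R g^*D_{T'}$, where $D_{T'}$ is the adjoint divisor of a log canonical g-pair on $T'/Z$. This divisor is pseudoeffective over $Z$ because $D_{V'}$ is. By \Hyp{n-1} it has a nef model, and thus a weak Zariski decomposition, over $Z$. We conclude by Remark \ref{rem:wzd}.
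\end{proof}

\section{Proof of the main result}

We first deduce the inductive hypothesis from the assumption on smooth varieties, cf.\ \cite[Theorem E and Lemma 2.15]{LT22a}.

\begin{lem}\label{lem:induction}
If smooth varieties of dimension $n-1$ have minimal models, then \Hyp{n-1} holds.
\end{lem}

\begin{proof}
The statement \Hyp{0} is trivial. Let $1\leq d\leq n-1$ and assume \Hyp{d-1}. Let $(X/Z,B+M)$ be a log canonical g-pair of dimension $d$ with pseudoeffective adjoint divisor $D$. By Theorem \ref{thm:wzd} it suffices to find a weak Zariski decomposition of $D$. Take a log smooth model $W$. If $K_W$ is not pseudoeffective, then Theorem \ref{thm:threshold} applies.

Otherwise, let $A$ be an abelian variety of dimension $n-1-d$. Then $W\times A$ has a minimal model over $Z$, so $K_{W\times A}$ has a weak Zariski decomposition. Restricting it to the fibre over a general point of $A$ gives one for $K_W$. By Remark \ref{rem:wzd} we obtain one for $D_W$, and hence for $D$.
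\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypothesis \Hyp{n-1} holds by Lemma \ref{lem:induction}, so case (a) is Corollary \ref{cor:wzd}.

In case (b), suppose that the MMP given by Lemma \ref{lem:construction} does not terminate. Then it is critical. By Corollary \ref{cor:limit}, its limit divisor $D'$ on $X_k$ is pseudoeffective and has no nef model. Since $B+M$ is pseudoeffective and $K_X+B+M$ is not, $K_X$ is not pseudoeffective. Hence neither is the canonical class of a common resolution of $X$ and $X_k$. By Theorems \ref{thm:threshold} and \ref{thm:wzd} the divisor $D'$ has a nef model, a contradiction.

For the last assertion, apply the above with $N=0$ and with an ample divisor $P$ such that $K_X+B+M+P$ is nef. The resulting MMP ends with a minimal model or a Mori fibre space of $(X,B+M)$ over $Z$.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[BCHM10]{BCHM10}
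C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BH14]{BH14}
C.~Birkar and Z.~Hu, \emph{Polarized pairs, log minimal models, and Zariski decompositions}, Nagoya Math. J. \textbf{215} (2014), 203--224; section numbers as in arXiv:1302.4015.

\bibitem[Bir07]{Bir07}
C.~Birkar, \emph{Ascending chain condition for log canonical thresholds and termination of log flips}, Duke Math. J. \textbf{136} (2007), 173--180.

\bibitem[Bir12a]{Bir12a}
C.~Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{115} (2012), 325--368.

\bibitem[Bir12b]{Bir12b}
C.~Birkar, \emph{On existence of log minimal models and weak Zariski decompositions}, Math. Ann. \textbf{354} (2012), 787--799.

\bibitem[BZ16]{BZ16}
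C.~Birkar and D.-Q. Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{123} (2016), 283--331.

\bibitem[DHP13]{DHP13}
J.-P. Demailly, C.~D. Hacon, and M.~P\u{a}un, \emph{Extension theorems, non-vanishing and the existence of good minimal models}, Acta Math. \textbf{210} (2013), 203--259.

\bibitem[Fil20]{Fil20}
S.~Filipazzi, \emph{On a generalized canonical bundle formula and generalized adjunction}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{21} (2020), 1187--1221.

\bibitem[Fuj07]{Fuj07}
O.~Fujino, \emph{Special termination and reduction to pl flips}, Flips for 3-folds and 4-folds, Oxford University Press, 2007, pp.~63--75.

\bibitem[HH20]{HH20}
K.~Hashizume and Z.~Hu, \emph{On minimal model theory for log abundant lc pairs}, J. Reine Angew. Math. \textbf{767} (2020), 109--159.

\bibitem[HL20]{HanLiu20}
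J.~Han and W.~Liu, \emph{On numerical nonvanishing for generalized log canonical pairs}, Doc. Math. \textbf{25} (2020), 93--123.

\bibitem[HL21]{HanLiu21}
J.~Han and W.~Liu, \emph{On a generalized canonical bundle formula for generically finite morphisms}, Ann. Inst. Fourier (Grenoble) \textbf{71} (2021), 2047--2077.

\bibitem[HL22]{HanLi22}
J.~Han and Z.~Li, \emph{Weak Zariski decompositions and log terminal models for generalized pairs}, Math. Z. \textbf{302} (2022), 707--741; section numbers as in arXiv:1806.01234.

\bibitem[HL23]{HaconLiu23}
C.~D. Hacon and J.~Liu, \emph{Existence of flips for generalized lc pairs}, Camb. J. Math. \textbf{11} (2023); theorem numbers as in the 2021 preprint arXiv:2105.13590.

\bibitem[HM20]{HM20}
C.~D. Hacon and J.~Moraga, \emph{On weak Zariski decompositions and termination of flips}, Math. Res. Lett. \textbf{27} (2020), 1393--1422.

\bibitem[Hu25]{Hu25}
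Z.~Hu, \emph{$P$-trivial MMP, Zariski decompositions and minimal models for generalised pairs}, arXiv:2501.07551.

\bibitem[HuH26]{HuHuang26}
Z.~Hu and Z.~Huang, \emph{Termination and finiteness of log canonical MMPs with an ample divisor in the boundary}, arXiv:2612.37599.

\bibitem[HW26]{HW26}
C.~D. Hacon and P.~Wang, \emph{Termination of the K\"ahler MMP with scaling}, arXiv:2611.29683.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem[LT22a]{LT22a}
V.~Lazi\'c and N.~Tsakanikas, \emph{On the existence of minimal models for log canonical pairs}, Publ. Res. Inst. Math. Sci. \textbf{58} (2022), 311--339.

\bibitem[LT22b]{LT22b}
V.~Lazi\'c and N.~Tsakanikas, \emph{Special MMP for log canonical generalised pairs}, with an appendix joint with X.~Jiang, Selecta Math. (N.S.) \textbf{28} (2022); arXiv:2108.00993.

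\bibitem[LX25]{LX25}
V.~Lazi\'c and Z.~Xie, \emph{Nakayama-Zariski decomposition and the termination of flips}, \'Epijournal G\'eom. Alg\'ebrique \textbf{9} (2025).

\bibitem[Nak04]{Nak04}
N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs, vol.~14, Mathematical Society of Japan, 2004.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{Minimal models and Mori fibre spaces for generalized log canonical $\Q$-pairs}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[TX24]{TX24}
N.~Tsakanikas and L.~Xie, \emph{Remarks on the existence of minimal models of log canonical generalized pairs}, Math. Z. \textbf{307} (2024); arXiv:2301.09186.

\end{thebibliography}

\end{document}
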